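\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\diag}{diag}

\title{\bf Isomonodromic Hamiltonians of twisted rational connections in arbitrary rank: Apparent singularities and the $(n,m)$ minimal models}
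\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write in Hamiltonian form the isomonodromic deformations of rational connections of any rank, with any number of regular, irregular or ramified poles whose formal types have no multiplicity. The Darboux coordinates are the apparent singularities of a scalar equation and their momenta, and one residue formula gives the Hamiltonians of all irregular times and pole positions. For generic types, the Lax pairs and Hamiltonians are computed from a $g\times g$ Vandermonde matrix in which a Calogero--Moser pair replaces the commuting variables. For every coprime pair $(n,m)$, we deduce closed formulas for the $(n,m)$ minimal model and prove that its Hamiltonians are polynomial in suitable time-independent Darboux coordinates. The Painlev\'e $1$ hierarchy is the case $n=2$.
\end{abstract}

\tableofcontents

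\section{Introduction and summary of the results}

Since Fuchs and Garnier, isomonodromic deformations have been described by the motion of the apparent singularities of a scalar equation, and Okamoto \cite{Oka} put this motion in Hamiltonian form. The rank $2$ theory is now well developed. Takasaki \cite{Tak} treated the Painlev\'e $1$ hierarchy, Komyo \cite{Kom} treated unramified and ramified poles, and Marchal, Orantin and Alameddine \cite{MOA} gave closed formulas in the untwisted case. For one ramified pole at infinity, Marchal and Alameddine \cite[Theorems 5.1 and 6.1]{MA} obtained explicit Hamiltonians from a Vandermonde system and showed that they are polynomial in symmetric Darboux coordinates; see also \cite{AHM}. They left open the extension to higher rank and arbitrary singularities, with the minimal models as the main application.

In higher rank, the symplectic and Hamiltonian structures are known for unramified poles \cite{JMU,Boa,Kri,Yam,BHH}. For generic ramified poles, the deformation equations and the symplectic form are constructed in \cite{BS,Ina,IK}. Much less is known in coordinates. Dubrovin and Mazzocco \cite{DM}, following \cite{KO}, solved the Fuchsian case in every rank. An untwisted example of rank $3$ is worked out in \cite{AM}. Hayford \cite{Hay} found polynomial Darboux coordinates for the $(3,4)$ model and proposed, without proof, a procedure for other models. Apparent singularities of holomorphic connections of any rank on compact curves are studied in \cite{DDX}.

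\medskip

The purpose of this article is to treat all ranks, all pole configurations on $\mathbb P^1$ and all ramification indices at once. Several slopes and several levels may occur at the same pole. The only local assumption is that the formal solutions are pairwise non-resonant. We know of no earlier Hamiltonian formula in apparent singularities that covers ramified poles in arbitrary rank. Our results are the following.
\begin{itemize}
\item On an open set that has an intrinsic description, the Lax operator is the unique solution of a linear system in the irregular times and in $2g$ coordinates $(q_j,p_j)$ (Proposition \ref{PropLax}).
\item Every deformation of the formal type has a unique isomonodromic lift. It is Hamiltonian, with the explicit Hamiltonian \eqref{Ham}, and the flows commute (Theorem \ref{ThmHam}). This is the main theorem.
\item For generic types the open set is dense, and the Lax pair and Hamiltonians are obtained by inverting one explicit $g\times g$ matrix (Theorem \ref{ThmGeneric}).
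\item For all $(n,m)$ models we obtain closed formulas (Theorem \ref{ThmModels}) and prove that polynomial Darboux coordinates exist (Theorem \ref{ThmPoly}).
\end{itemize}

Several ingredients come from earlier work. The momenta $p_j$ and the Hamiltonians of the pole positions are those of \cite{DM}. Computing a symplectic form by residues is Krichever's method \cite{Kri}. Theorem \ref{ThmGeneric} follows the pattern of \cite{MA,MOA}, and at $\hbar=0$ its linear system is the interpolation of a spectral curve through $g$ points \cite{BT}. The use of Calogero--Moser spaces \cite{Wil} is suggested by their relation to ideals of the Weyl algebra \cite{BW}, and by the relation between moduli of equations and deformed Hilbert schemes in \cite{Rai}.

\section{Twisted meromorphic connections of arbitrary rank}

\subsection{Formal types and irregular times}

Fix $n\geq2$ and $\hbar\in\C^*$, and put $y=\hbar\partial_x$. We write operators as $G=\sum_bG_{[b]}(x)y^b$, with adjoint $G^*=\sum_b(-y)^b\circ G_{[b]}$. A prime denotes $\partial_x$.

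Let $S\subset\mathbb P^1$ be a finite set containing $\infty$. At a finite $a\in S$ set $z=\varpi=x-a$. At $\infty$ set $z=1/x$ and $\varpi=x$. Let $\K=\C((z^{1/r}))$, with valuation normalized by $\ord z=1$. We write $f=O(h)$ if $\ord f\geq\ord h$, and $f=o(h)$ if the inequality is strict. Finally let
\[
\fm=\{\kappa\in\K\,:\,\varpi\kappa=o(1)\}.
\]
Thus $\kappa\in\fm$ means that $\kappa\,dx$ has no pole on the ramified cover.

\begin{definition}[Formal type]\label{DefType}
A formal type $\Theta$ consists, for each $a\in S$, of $n$ finite sums
\[
\Theta_{a,i}=\sum_{k\geq1}t_{a,i,k}\,z^{-k/r}+\theta_{a,i}\log z,\qquad 1\leq i\leq n,
\]
with the following properties.
\begin{enumerate}
\item[(i)] The Galois group of $\K/\C((z))$ permutes the $\Theta'_{a,i}$. We denote by $s_a$ the number of orbits.
\item[(ii)] If $i\neq j$, then either $t_{a,i,k}\neq t_{a,j,k}$ for some $k$, or $\theta_{a,i}-\theta_{a,j}\notin\frac\hbar r\mathbb Z$.
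\item[(iii)] The Fuchs relation $\sum_a\big(\sum_i\theta_{a,i}+\hbar d_a\big)+\hbar g=0$ holds, where
\begin{equation}\label{Genus}
d_a=\sum_{i<j}\ord(\Theta'_{a,i}-\Theta'_{a,j}),\qquad g=1-n+\sum_{a\in S}\Big(\frac{n-s_a}2-d_a\Big).
\end{equation}
\end{enumerate}
A \emph{family} of formal types is a complex manifold $B$ on which the finite poles $a$ and the irregular times $t_{a,i,k}$ are holomorphic, while the $\theta_{a,i}$ and the orders $\ord(\Theta'_{a,i}-\Theta'_{a,j})$ are constant.
\end{definition}

The number $g$ is an integer by Appendix \ref{AppLax}, and we assume $g\geq1$. The index $a$ is dropped in local statements.

\subsection{Scalar differential equation and companion gauge}

We describe a connection by a scalar equation $\cL\psi=0$ with rational coefficients,
\[
\cL=y^n+\ell_1y^{n-1}+\ell_2y^{n-2}+\dots+\ell_n.
\]
For a basis of solutions $\psi_i$, the matrix $\Psi=(y^b\psi_i)_{0\leq b<n,\,1\leq i\leq n}$ satisfies $\hbar\Psi'=L\Psi$, where $L$ is the companion matrix. The Wronskian $W=\det\Psi$ satisfies $\ell_1=-\hbar W'/W$. The \emph{dual solutions} $\psi_i^*$ are the entries of the last column of $\Psi^{-1}$. It is classical that $\cL^*\psi_i^*=0$ and that
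\begin{equation}\label{Dual}
\sum_i(y^c\psi_i^*)(y^b\psi_i)=(-1)^c\delta_{b+c,n-1}\qquad(b+c\leq n-1).
\end{equation}
In particular, dualizing twice gives $(-1)^{n-1}\psi_i$. For operators $G,\cA$ of order $<n$ we set
\begin{equation}\label{Pairing}
\langle G,\cA\rangle=\sum_i(G^*\psi_i^*)(\cA\psi_i)\,dx.
\end{equation}
This one-form does not depend on the basis, and it is rational when $G$ and $\cA$ are. Integration by parts shows that it has the same residues as $\sum_i\psi_i^*\,G(\cA\psi_i)\,dx$.

\subsection{Asymptotics at the poles}

At $a\in S$ put $E_i=e^{\Theta_i/\hbar}$. Let $\cL_a$ be the monic operator of order $n$ that annihilates all the $E_i$. Let $\Pi_i$ be the monic operator of order $n-1$ that annihilates the $E_j$ with $j\neq i$. Both are quotients of Wronskians and depend only on $\Theta$. For any operator $G$ define
\begin{equation}\label{Kappa}
\kappa_{a,i}(G)=\frac{G(E_i)}{\Pi_i(E_i)}\in\K.
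\end{equation}
Let $\Lambda_a$ be the space of operators $G$ of order $<n$, with coefficients in $\C((z))$, such that $\kappa_{a,i}(G)\in\fm$ for all $i$. We say that $\cL$ has \emph{type $\Theta$ at $a$} if it has formal solutions $\psi_i=E_i(1+o(1))$. This turns out to be an affine condition.

\begin{proposition}\label{PropPole}
The operator $\cL$ has type $\Theta$ at $a$ if and only if $\cL-\cL_a\in\Lambda_a$. In that case the $\psi_i$ are unique, and $\Lambda_a=\{G:\psi_i\,G^*\psi_i^*\in\fm\text{ for all }i\}$.
\end{proposition}
\begin{proof}See Appendix \ref{AppPole}.\end{proof}

\subsection{Darboux coordinates}

A point $q\in\C$ is a \emph{simple apparent singularity} of $\cL$ if all solutions are holomorphic at $q$ and $W$ has a simple zero there. For $p\in\C$, consider the following condition on an operator $G$:
\begin{equation}\label{Apparent}
G=G^\circ-\frac{\hbar}{x-q}R(y),\qquad G^\circ\text{ regular at }q,\quad R\in\C[y],\quad G^\circ(q,y)=(y-p)R(y).
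\end{equation}
Let $\Lambda_{q,p}$ be the space of local operators of order $<n$ that satisfy \eqref{Apparent}.

\begin{proposition}\label{PropApparent}
The point $q$ is a simple apparent singularity of $\cL$ if and only if $\cL$ satisfies \eqref{Apparent} for some $p$. This $p$ is unique and is called the momentum of $q$.
\end{proposition}
\begin{proof}See Appendix \ref{AppApparent}.\end{proof}

Comparing the coefficients of $y^{n-1}$ in the last equation of \eqref{Apparent} gives $\hbar p=\Res_q(\frac12\ell_1^2-\ell_2)dx$. For $\hbar=1$ this is the momentum of \cite{DM}.

\subsection{Determination of the Lax operator}

Take $t\in B$, distinct points $q_1,\dots,q_g\notin S$, and $p_1,\dots,p_g\in\C$. Let $\cW$ be the sheaf of operators of order $<n$ that belong to $\Lambda_a$ at $a\in S$, belong to $\Lambda_{q_j,p_j}$ at $q_j$, and are regular elsewhere. Under right multiplication by functions it is a vector bundle of rank $n$ on $\mathbb P^1$ (Appendix \ref{AppLax}).

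\begin{definition}
The \emph{non-special locus} $\cM$ is the set of $(t,q,p)$ such that $H^0(\cW)=0$.
\end{definition}

Call $\cL$ \emph{adapted} to $(t,q,p)$ if it has type $\Theta(t)$ at each point of $S$, has a simple apparent singularity with momentum $p_j$ at each $q_j$, and has no other singularity. For such an $\cL$, let $\cE$ be the bundle of operators $\cA$ of order $<n$, under left multiplication by functions, defined as follows. Outside $S$, $\cA\psi$ is holomorphic for every solution $\psi$. At the points of $S$, $\cA\psi_i=O(1)\psi_i$. The operator $1$ is a section of $\cE$.

\begin{proposition}\label{PropLax}
\begin{enumerate}
\item The set $\cM$ is open. Each of its points has a unique adapted operator $\cL(t,q,p)$, which is holomorphic on $\cM$ and rational in $(q,p)$.
\item For any adapted operator, the pairing \eqref{Pairing} identifies $\cE$ with $\cW^\vee\otimes\Omega^1$. Moreover
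\[
(t,q,p)\in\cM\iff H^1(\cE)=0\iff H^0(\cE)=\C\iff\cE\simeq\cO\oplus\cO(-1)^{n-1}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix \ref{AppLax}.\end{proof}

\begin{remark}\label{RemConn}
Consider a system $\hbar\tilde\Psi'=\tilde L\tilde\Psi$ with poles in $S$ and formal solutions $\tilde\Psi_i\in\K^nE_i$. Its rational row vectors $f$ that are regular outside $S$ and satisfy $f\tilde\Psi_i=O(1)E_i$ form a vector space. Suppose that this space is a line, that its generator attains all these bounds, and that the Wronskian of $\psi=f\tilde\Psi$ has only simple zeros outside $S$. The Fuchs relation forces exactly $g$ such zeros, and the space of row vectors is $H^0(\cE)$. Hence the system defines a point of $\cM$, unique up to the order of the $q_j$. These open conditions replace the triviality of the bundle and the condition $q_i\neq q_j$ in \cite{MA}.
\end{remark}

\section{General isomonodromic deformations and auxiliary operators}

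As in \cite{MA}, isomonodromy is defined by the existence of a rational Lax pair.

\begin{definition}
A tangent vector $\cD$ to $\cM$ is \emph{isomonodromic} if there is a rational operator $\cA$ of order $<n$ such that
\begin{equation}\label{Compat}
\hbar(\cD\cL)\psi+\cL\cA\psi=0\qquad\text{for every solution $\psi$ of }\cL\psi=0.
\end{equation}
\end{definition}

Equation \eqref{Compat} is the compatibility of $\cL\psi=0$ with $\hbar\cD\psi=\cA\psi$. It is equivalent to $\hbar\cD L=\hbar A'+[A,L]$, where row $b$ of $A$ lists the coefficients of the remainder of $y^b\cA$ on right division by $\cL$.

For $\alpha\in T_tB$, write $\dot a=\alpha(a)$, with $\dot\infty=0$, and $\dot\Theta_{a,i}=\sum_k\alpha(t_{a,i,k})z^{-k/r}$.

\begin{proposition}\label{PropAux}
At each point of $\cM$ above $t$ there is a rational operator $\cA_\alpha$ of order $<n$, unique up to an additive constant, such that
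\begin{equation}\label{Aux}
\cA_\alpha\psi\ \text{is holomorphic outside }S,\qquad
\cA_\alpha\psi_i=(\dot\Theta_{a,i}+O(1))\psi_i-\dot a\,y\psi_i\ \text{ at }a\in S.
\end{equation}
The vector $\alpha$ has an isomonodromic lift, and the auxiliary operator of any such lift satisfies \eqref{Aux}.
\end{proposition}
\begin{proof}See Appendix \ref{AppAux}.\end{proof}

\section{General Hamiltonian evolutions}

For a monic rational operator $\cL$ of order $n$, define
\begin{equation}\label{Ham}
\mathsf h_\alpha(\cL)=-\sum_{a\in S}\Res_{a}\sum_{i=1}^n\dot\Theta_{a,i}\,\frac{\cL(e^{\Theta_{a,i}/\hbar})}{\Pi_{a,i}(e^{\Theta_{a,i}/\hbar})}\,dx
+\sum_{a\neq\infty}\dot a\,\Res_a\Big(\ell_2-\frac12\ell_1^2\Big)dx.
\end{equation}
The first sum is affine in the coefficients of $\cL$ and does not involve its solutions. The differential of $\mathsf h_\alpha$ at $\cL$ is
\begin{equation}\label{Xi}
\Xi_\alpha(G)=-\sum_{a\in S}\Res_a\sum_i\dot\Theta_{a,i}\,\kappa_{a,i}(G)\,dx+\sum_{a\neq\infty}\dot a\,\Res_a\big(G_{[n-2]}-\ell_1G_{[n-1]}\big)dx.
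\end{equation}

\begin{theorem}[Hamiltonian evolution]\label{ThmHam}
Let $B$ be any family of formal types, and put $\Ham_\alpha=\mathsf h_\alpha(\cL(t,q,p))$. At each point of $\cM$ above $t$, a vector $\alpha\in T_tB$ has exactly one isomonodromic lift $\cD_\alpha$. It is given by
\begin{equation}\label{HamEq}
\hbar\,\cD_\alpha q_j=\frac{\partial\Ham_\alpha}{\partial p_j},\qquad
\hbar\,\cD_\alpha p_j=-\frac{\partial\Ham_\alpha}{\partial q_j},\qquad1\leq j\leq g.
\end{equation}
The lifts of commuting vector fields on $B$ commute.
\end{theorem}

The proof applies the residue theorem to a single one-form. Its local contributions are given by the next lemma. We call a tangent vector to $\cM$ \emph{vertical} if it leaves $t$ fixed.

\begin{lemma}\label{LemRes}
Let $\cD$ be an isomonodromic lift of $\alpha$, with auxiliary operator $\cA$.
\begin{enumerate}
\item For every vertical $\delta$, $\ \Res_{q_j}\langle\delta\cL,\cA\rangle=\hbar(\cD q_j\,\delta p_j-\cD p_j\,\delta q_j)$.
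\item If $G\in\Lambda_a$ for all $a\in S$, then $\sum_{a\in S}\Res_a\langle G,\cA\rangle=-\Xi_\alpha(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{AppRes}.\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHam}]
A lift $\cD$ exists by Proposition \ref{PropAux}. If $\delta$ is vertical, then $\delta\cL\in\Lambda_a$ for $a\in S$ by Proposition \ref{PropPole}. The rational form $\langle\delta\cL,\cA\rangle$ has poles only in $S$ and at the $q_j$. Its residues add up to zero, so
\[
\hbar\sum_j(\cD q_j\,\delta p_j-\cD p_j\,\delta q_j)=\Xi_\alpha(\delta\cL)=\delta\Ham_\alpha.
\]
Since $\delta$ is arbitrary, this proves \eqref{HamEq} and uniqueness.

Let $\cD_1,\cD_2$ lift commuting vector fields. Their auxiliary matrices $A_1,A_2$ can be chosen locally holomorphic on $\cM$, because \eqref{Aux} is a linear system whose kernel has constant dimension. The bracket $[\cD_1,\cD_2]$ is vertical. It is also isomonodromic, with matrix $\cD_1A_2-\cD_2A_1-\hbar^{-1}[A_1,A_2]$. It therefore vanishes, by uniqueness for $\alpha=0$.
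\end{proof}

\section{Explicit expressions for generic types}

We now solve the linear system of Proposition \ref{PropLax} for a large class of types.

\begin{definition}
A formal type is \emph{generic} if, at each pole, no two of the $\Theta_i'$ have the same leading term, and if $\ord\Theta_i'<0$ for all $i$ at infinity. In this section all members of the family $B$ are generic.
\end{definition}

Let $f'$ be rational with poles in $S$. The twist $\psi\mapsto e^{f/\hbar}\psi$ shifts $p_j$ by $f'(q_j)$ and preserves non-speciality. Up to such a twist, generic types include those of \cite{MA} and the non-resonant types of \cite{JMU} with Poincar\'e rank at least $2$ at infinity. They also include the generic higher rank connections with one Jordan block of size $2$ proposed in the outlook of \cite{MA}.

At a pole $a$, put $\sigma(i)=\max(-\ord\Theta_i',\ord\varpi)$, which is positive. Let $\Sigma_{a,k}$ be the sum of the $k$ largest of these numbers, with $\Sigma_{a,0}=0$. Let $\mathcal H$ be the space of rational operators of order $<n$ that are regular outside $S$ and lie in every $\Lambda_a$.

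\begin{lemma}\label{LemNewton}
For a generic type, $G\in\Lambda_a$ if and only if $\ord(\varpi G_{[b]})>-\Sigma_{a,n-1-b}$ for all $b$. The space $\mathcal H$ has a basis $G_k=\gamma_k(x)y^{b_k}$, $1\leq k\leq g$, and all $b_k\leq n-2$.
\end{lemma}

Introduce the matrices
\begin{equation}\label{CM}
X=\diag(q_1,\dots,q_g),\qquad Y_{jj}=p_j,\qquad Y_{ji}=\frac{\hbar}{q_i-q_j}\quad(i\neq j),
\end{equation}
and the vector $\one=(1,\dots,1)^t$. They satisfy the Calogero--Moser relation $[X,Y]+\hbar\one\one^t=\hbar I$. For an operator $G$ that is regular at the $q_j$, define two vectors and an operator by
\begin{equation}\label{Dress}
\begin{gathered}
G\{X,Y\}=\sum_bY^bG_{[b]}(X)\one,\qquad R^G(y)=\sum_{0\leq c<b}y^c\,Y^{b-1-c}G_{[b]}(X)\one,\\
\widehat G=G-\hbar\sum_{j=1}^g\frac1{x-q_j}R^G_j(y).
\end{gathered}
\end{equation}
Let $V$ be the $g\times g$ matrix with columns $Y^{b_k}\gamma_k(X)\one$. Denote by $[\cdot]_+$ the polynomial part at infinity and by $[\cdot]_-$ the polar part at a finite pole, both taken coefficient by coefficient. Put
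\[
F_0=[\cL_\infty]_++\sum_{a\neq\infty}[\cL_a]_-.
\]
Any operator in $F_0+\mathcal H$ that depends only on $t$ may be used instead of $F_0$.

\begin{theorem}[Explicit Lax pair and Hamiltonians]\label{ThmGeneric}
For a generic type, $\det V$ is not identically zero in $(q,p)$, and $\cM=\{\det V\neq0\}$. On $\cM$ we have $\cL=\widehat F$, where
\begin{equation}\label{Interp}
F=F_0+\sum_{k=1}^gH_kG_k,\qquad V\,(H_1,\dots,H_g)^t=-F_0\{X,Y\}.
\end{equation}
With $R=R^F$, the Hamiltonians are
\begin{equation}\label{HamGeneric}
\Ham_\alpha=\sum_{k=1}^g\nu_kH_k+\mathsf h_\alpha\Big(F_0-\hbar\sum_j\frac{R_j(y)}{x-q_j}\Big),
\end{equation}
where $\nu_k=\Xi_\alpha(G_k)$ does not depend on $(q,p)$. Let $\cB_a$ be the local operator of order $<n$ with $\cB_a\psi_i=\dot\Theta_{a,i}\psi_i$. Then
\begin{equation}\label{AuxGeneric}
\cA_\alpha=[\cB_\infty]_++\sum_{a\neq\infty}[\cB_a]_-+\sum_j\frac{\mu_j}{x-q_j}R_j(y),\qquad\sum_j\mu_jV_{jk}=\Xi_\alpha(\widehat G_k).
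\end{equation}
\end{theorem}
\begin{proof}The lemma and the theorem are proved in Appendix \ref{AppGeneric}.\end{proof}

\section{The $(n,m)$ minimal models}

\subsection{Closed formulas}

Let $n,m\geq2$ be coprime and let $S=\{\infty\}$. Take for the $\Theta_i$ the $n$ determinations of
\begin{equation}\label{ModelType}
\Theta=\sum_{k=1}^{n+m}t_kx^{k/n}-\hbar\,\frac{n-1}{2n}\log x,\qquad t_{n+m}\neq0.
\end{equation}
This type is generic, and \eqref{Genus} gives $g=\frac12(n-1)(m-1)$. Give $x$ the weight $n$ and $y$ the weight $m$. By Lemma \ref{LemNewton}, $\Lambda_\infty$ consists of the operators of order $<n$ and weight at most $2g-2$. The basis of $\mathcal H$ and the columns of $V$ are therefore
\[
x^cy^b\quad\text{and}\quad Y^bX^c\one,\qquad(c,b)\in J:=\{(c,b)\in\mathbb Z_{\geq0}^2:nc+mb\leq2g-2\}.
\]
In particular $V$ does not depend on the times.

Put $\eta=\sum_k\frac knt_kx^{k/n-1}$. Denote by $\eta_i$ and $x_i^{k/n}$ the determinations of $\eta$ and $x^{k/n}$. We write $[x^{-1}]$ for the coefficient of $x^{-1}$ in a Puiseux series at infinity.

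\begin{theorem}[Hamiltonians of the $(n,m)$ model]\label{ThmModels}
In \eqref{Interp} one may take for $F_0$ the sum of the monomials of weight at least $2g$ in the commutative product $\prod_i(y-\eta_i)$. Up to a function of the times, the Hamiltonian of $t_k$, $1\leq k\leq n+m$, is then
\begin{equation}\label{HamModel}
\Ham_k=\sum_{(c,b)\in J}\nu^{(k)}_{c,b}H_{c,b}-n\hbar\,[x^{-1}]\sum_{j=1}^g\frac{x^{k/n}R_j(\eta)}{(x-q_j)\,\partial_yF_0(x,\eta)},\qquad
\nu^{(k)}_{c,b}=n\,[x^{-1}]\frac{x^{c+k/n}\eta^b}{\partial_yF_0(x,\eta)}.
\end{equation}
With the product again taken commutatively, the auxiliary operator is
\begin{equation}\label{AuxModel}
\cA_k=\Big[\sum_ix_i^{k/n}\prod_{l\neq i}\frac{y-\eta_l}{\eta_i-\eta_l}\Big]_++\sum_j\frac{\mu_j}{x-q_j}R_j(y),\qquad V^t\mu=\nu^{(k)}.
\end{equation}
\end{theorem}
\begin{proof}See Appendix \ref{AppModels}.\end{proof}

\begin{remark}
These are the isomonodromy systems of the string equations \cite{Dou,Moo}. Indeed, along a solution normalize $\psi$ by $\hbar\partial_{t_1}\psi=\cA_1\psi$. Then $(\hbar\partial_{t_1})^k\psi$ defines a section of $\cE$ over $\C$ that grows exactly like $x^{k/n}$. Since $H^0(\cE)=\C$, these sections form a basis of $H^0(\C,\cE)$. Hence $x\psi=\mathsf Q\psi$ and $y\psi=\mathsf P\psi$ for differential operators in $t_1$ of orders $n$ and $m$, and $[\mathsf Q,\mathsf P]=\hbar$.
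\end{remark}

\begin{remark}
Time-dependent affine changes of $x$ and polynomial twists transform Lax pairs into Lax pairs. As in \cite{MA}, they allow one to fix $t_{n+m}$ and to set $t_m$ and all the $t_{nk}$ to zero. This leaves $n+m-3-\lfloor m/n\rfloor$ times, which equals $g$ when $n=2$.
\end{remark}

\subsection{Polynomial Darboux coordinates}

The Hamiltonians \eqref{HamModel} may have poles on $\det V=0$ and on the diagonals $q_i=q_j$. A change of coordinates removes all of them.

\begin{theorem}[Polynomial Hamiltonians]\label{ThmPoly}
For every coprime pair $(n,m)$ there are rational functions $(Q_i,P_i)_{1\leq i\leq g}$ of $(q,p)$ with the following properties.
\begin{enumerate}
\item They are independent of the times and invariant under permutations of the pairs $(q_j,p_j)$.
\item They satisfy $\sum_idP_i\wedge dQ_i=\sum_jdp_j\wedge dq_j$, and they identify the set $\{q_i\neq q_j,\ \det V\neq0\}$, modulo permutations, with a dense open subset of $\C^{2g}$.
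\item Every Hamiltonian \eqref{HamModel} is a polynomial in $Q$, $P$, $\hbar$, $t_1,\dots,t_{n+m}$ and $t_{n+m}^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{AppPoly}.\end{proof}

\section{Examples}

\subsection{The Painlev\'e $1$ hierarchy: $(n,m)=(2,2g+1)$}

Set the even times to zero, so that $F_0=y^2+\tilde P_2(x)$ for a polynomial $\tilde P_2$. The matrix $V$ is the usual Vandermonde matrix. We have $R_j=y-\pi_j$, where $\pi_j=-p_j+\hbar\sum_{i\neq j}(q_j-q_i)^{-1}$. Equation \eqref{Interp} becomes
\[
-\sum_{c=0}^{g-1}H_{c,0}\,q_j^c=\pi_j^2+\tilde P_2(q_j)+\hbar\sum_{i\neq j}\frac{\pi_i-\pi_j}{q_j-q_i}.
\]
For odd $k\leq2g-1$, formula \eqref{HamModel} reduces to $\Ham_k=\sum_cH_{c,0}\,[x^{-1}](x^{c+k/2}/\eta)$. Since $\sum_jd\pi_j\wedge dq_j=-\sum_jdp_j\wedge dq_j$, this is \cite[Theorem 8.1]{MA}. The momenta of \cite{MA} are the $\pi_j$, and its coefficients $H_{\infty,c}$ are the $-H_{c,0}$.

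\subsection{Painlev\'e $1$ in rank three: $(n,m)=(3,2)$}

Take $t_5=\frac35$, $t_1=t$, and the other times zero. Then $g=1$, $R=y^2+py+p^2-t$, and
\[
\cL=y^3-ty-x^2+H-\frac{\hbar}{x-q}R,\qquad\cA_1=\frac1{x-q}R,\qquad\Ham_1=H=q^2+tp-p^3.
\]
Hamilton's equations give $\hbar^2\partial_t^2p=6p^2-2t$.

\subsection{The Ising model: $(n,m)=(3,4)$}

Here $g=3$. Take $t_7=\frac37$ and $t_3=t_4=t_6=0$, and put $\tau_k=\frac k3t_k$. Then
\[
F_0=y^3-3(\tau_5x^2+\tau_2x)y-x^4-(3\tau_1+\tau_5^3)x^2,\qquad(H_{0,0}+H_{1,0}X+H_{0,1}Y)\one=-F_0\{X,Y\}.
\]
With $\zeta=x^{1/3}$ we have $3/\partial_yF_0(x,\eta)=\zeta^{-8}(1-\tau_5\zeta^{-2}+O(\zeta^{-5}))$. Up to functions of the times, \eqref{HamModel} gives
\[
\Ham_1=H_{0,1},\qquad\Ham_2=H_{1,0},\qquad\Ham_5=H_{0,0}-\tau_5^2H_{0,1}-\hbar\tau_5\Tr X.
\]
In the basis $(\one,X\one,Y\one)$, the Calogero--Moser relation is solved by
\begin{align*}
X&=\begin{pmatrix}0&Q_1(P_2-P_3)-Q_2Q_3&Q_1P_1-Q_3P_2-\hbar\\1&Q_2+Q_3&P_2\\0&Q_1&Q_3\end{pmatrix},\\
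Y&=\begin{pmatrix}0&Q_1P_1-Q_3P_2+\hbar&P_2^2-P_2P_3-Q_2P_1\\0&P_2&P_1\\1&Q_3&P_3\end{pmatrix}.
\end{align*}
The form $\Tr(Y\,dX)-\sum_iP_i\,dQ_i$ is exact, so these are coordinates as in Theorem \ref{ThmPoly}. For instance,
\begin{align*}
\Ham_1={}&P_1(Q_2-Q_3)-P_2^2+P_2P_3-P_3^2+Q_1^2(2P_2-P_3)+Q_1(Q_2^2+2Q_2Q_3+3Q_3^2)\\
&+3\tau_5(Q_1P_2+Q_3^2)+3\tau_2Q_3+(3\tau_1+\tau_5^3)Q_1.
\end{align*}
Polynomial Hamiltonians for this model were first obtained, in other coordinates, in \cite{Hay}.

\section{Outlooks}

Three limitations of our results indicate directions for further work.
\begin{itemize}
\item Theorem \ref{ThmHam} holds on $\cM$ for every formal type, but we have shown that $\cM$ is non-empty only for generic types and their twists. A criterion for the remaining types would be useful.
\item Formal types with multiplicities are excluded by Definition \ref{DefType}. As observed in \cite{DM}, their scalar equations have more apparent singularities than there are degrees of freedom.
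\item The coordinates of Theorem \ref{ThmPoly} come from a finite algorithm. We have no closed formula for them for general $(n,m)$, and we have not compared them with the procedure proposed in \cite{Hay}.
\end{itemize}

\appendix

\section{Proof of Proposition \ref{PropPole}}\label{AppPole}

The first two steps use only condition (ii). They are valid for any reference system $E_i\in\K^\times e^{\Theta_i/\hbar}$, with $\cL_a$, $\Pi_i$ and $\kappa_i$ defined from that system. Put $\Delta_{ij}=\varpi(\Theta_i'-\Theta_j')$, so that $\ord\Delta_{ij}\leq0$ for $i\neq j$.

\emph{Step 1: estimates.} Let $\phi\in\K^\times E_j$ and $h\in\K^\times$. The operator $y-\hbar\phi'/\phi$ sends $hE_i$ to $\tilde hE_i$, where $\tilde h=h(\Theta_i'-\Theta_j'+\hbar f'/f)$ for some $f\in\K^\times$. We have $\varpi f'/f=\pm\ord f+o(1)$. If $i\neq j$, condition (ii) therefore gives $\ord\tilde h=\ord h+\ord(\Theta_i'-\Theta_j')$. If $i=j$, then $\tilde h=O(h/\varpi)$.

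By induction, the monic operator annihilating a subset of the $E_j$ is a product of such factors, one for each element of the subset. It follows that the Wronskian of the $E_i$, divided by $\prod_iE_i$, has order $d_a$. It also follows that
\[
\rho_i=\frac{\Pi_iE_i}{E_i},\qquad T_{ji}h=\frac{\Pi_j(hE_i)}{\rho_iE_i}
\]
satisfy
\begin{equation}\label{Est}
\ord\rho_i=\sum_{j\neq i}\ord(\Theta_i'-\Theta_j'),\qquad\ord T_{ii}h=\ord h,\qquad T_{ji}h=O(h/\Delta_{ij})\quad(j\neq i).
\end{equation}

\emph{Step 2: the first assertion.} By \eqref{Dual}, $E_i^*=1/(\rho_iE_i)$. We have $E_i^*\cL_a=y\circ E_i^*\Pi_i$, since both sides have the same leading term and annihilate all the $E_j$. For $G$ of order $<n$, evaluation on the $E_j$ gives $G=\sum_j\kappa_j\Pi_j$ with $\kappa_j=\kappa_j(G)$. Hence $E_i(1+h_i)$ is a solution of $\cL_a+G$ if and only if
\begin{equation}\label{Fixed}
\hbar(T_{ii}h_i)'+\kappa_i+\sum_j\kappa_jT_{ji}h_i=0.
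\end{equation}
The linear map $h\mapsto\hbar\varpi(T_{ii}h)'$ preserves the order on $\{h=o(1)\}$, so it is a bijection of this space. If all $\kappa_j\in\fm$, the map $h\mapsto\varpi\sum_j\kappa_jT_{ji}h$ strictly raises the order. Iteration then gives a unique solution $h_i=o(1)$ of \eqref{Fixed}. By uniqueness it is Galois equivariant. Its coefficients depend holomorphically on any parameters.

Conversely, suppose that $h_i=o(1)$ solve \eqref{Fixed}, and set $\Phi_{ji}=\delta_{ij}+T_{ji}h_i$. Then $\sum_j\kappa_j\Phi_{ji}\in\fm$ for all $i$, and $\Phi=I+o(1)$. Hence all $\kappa_j\in\fm$.

For $\psi_i=E_i(1+h_i)$, the matrix $U_{ji}=\Pi_j\psi_i$ satisfies
\begin{equation}\label{U}
U=\Phi\,\diag(\rho_iE_i),\qquad U\psi^*=\one,
\end{equation}
the second identity by \eqref{Dual}. Consequently $\psi_i^*=E_i^*(1+o(1))$.

\emph{Step 3: the second assertion.} Let $\cL$ have type $\Theta$. Then $G\in\Lambda_a$ if and only if $\cL+G$ has solutions $\psi_i(1+o(1))$. By the last line of Step 2 and biduality, this holds if and only if $(\cL+G)^*$ has solutions $\psi_i^*(1+o(1))$. Step 2, applied to the reference system $\psi_i^*$, turns this into $\psi_iG^*\psi_i^*\in\fm$. \qed

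\section{Proof of Proposition \ref{PropApparent}}\label{AppApparent}

Put $u=x-q$. Let $\mathcal I$ be the space of germs $\varphi$ such that $u\varphi$ is holomorphic and $(y-p)(u\varphi)|_q=0$. Thus $\mathcal I=\C(u^{-1}+p/\hbar)+u\cO_q$. If $G=G^\circ-\hbar u^{-1}R$ and $f\in\cO_q$, then
\begin{equation}\label{Jet}
(uGf)|_q=-\hbar(Rf)|_q,\qquad(y-p)(uGf)|_q=\hbar\big(G^\circ(q,y)-(y-p)R\big)f\big|_q.
\end{equation}
Hence \eqref{Apparent} is equivalent to $G\cO_q\subset\mathcal I$.

Suppose that $q$ is a simple apparent singularity. By Cramer's rule the $\ell_k$ have at most simple poles. Thus $\cL=G^\circ-\hbar u^{-1}R$, and $R$ is monic of degree $n-1$ because $\ell_1=-\hbar W'/W$. By \eqref{Jet}, the polynomials $R$ and $G^\circ(q,y)-yR$, both of degree $<n$, annihilate the columns of $\Psi(q)$. This matrix has rank $n-1$, so the second polynomial equals $-pR$ for a unique $p$.

Conversely, assume \eqref{Apparent}. Then $R$ is monic of degree $n-1$, and
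\[
u\cL u^k=\hbar^nk(k-1)\cdots(k-n+2)(k-n)\,u^{k-n+1}+\text{higher terms}.
\]
So $u\cL$ maps $u^{n+1}\C[[u]]$ bijectively onto $u^2\C[[u]]$. By \eqref{Jet}, the induced map $\C[[u]]/u^{n+1}\to\C[[u]]/u^2$ has rank one. Hence $\cL$ has $n$ independent power series solutions. They converge because the singularity is Fuchsian, and $W$ has a simple zero because $\Res_q\ell_1dx=-\hbar$. \qed

\medskip
We record two consequences. First, $\Res_q\psi_i^*\cL f\,dx=\Res_qf\cL^*\psi_i^*\,dx=0$ for $f\in\cO_q$, and the image of $\cL$ on power series is all of $\mathcal I$ (completed). Therefore
\begin{equation}\label{DualExp}
\psi_i^*=\beta_i\Big(\frac1u-\frac p\hbar\Big)+O(u)
\end{equation}
for some constants $\beta_i$. Second, $\Psi^{-1}$ has a simple pole, and the rows of its residue annihilate $\Psi(q)$. Hence
\begin{equation}\label{ResInv}
\Res_q(\Psi^{-1})_{ib}\,dx=\beta_iR_{[b]}.
\end{equation}

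\section{Proof of Proposition \ref{PropLax}}\label{AppLax}

\emph{Degree of $\cW$.} We measure each stalk against the lattice $\bigoplus_{b<n}y^b\cO$, counting a larger lattice positively.

The space $\Lambda_{q,p}=\{G:G\cO_q\subset\mathcal I\}$ is a right $\cO_q$-module. Allowing simple poles adds $n$ dimensions, and \eqref{Apparent} imposes $n+1$ independent conditions. Its index is therefore $-1$.

At $a\in S$, let $\mathbb B\subset\K^n$ be the algebra of Galois equivariant tuples. It is the product of the fields $\C((z^{1/r_o}))$, where $r_o$ runs over the sizes of the orbits. The map $G\mapsto k=(G^*E_i^*/E_i^*)_i$ is right linear and bijective onto $\mathbb B$. By Appendix \ref{AppPole}, it sends the reference basis to a basis whose determinant has order $d_a$. By Proposition \ref{PropPole} applied to $\cL_a$, it sends $\Lambda_a$ onto the lattice $\{k_i\in\rho_i\fm\}$.

On one orbit, the lattice $\{k=o(1)\}$ has the basis $z^{l/r_o}$, $1\leq l\leq r_o$, whose determinant has order $(r_o+1)/2$. Since $\sum_i\ord\rho_i=2d_a$, the index of $\Lambda_a$ is
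\[
d_a-\Big(2d_a-n\ord\varpi+\frac{n+s_a}2\Big)=\frac{n-s_a}2-d_a+n(\ord\varpi-1).
\]
The last term is $-2n$ at infinity and $0$ at the other poles. By \eqref{Genus}, these indices add up to $g-1-n$. Including the $q_j$, we get $\deg\cW=-n-1$ and $\chi(\cW)=-1$.

\emph{Part 1.} By Propositions \ref{PropPole} and \ref{PropApparent}, finding an adapted operator is a Mittag-Leffler problem for $\cW$. The local models are $\cL_a$ at $a$, the operator $(y-p_j)y^{n-1}-\hbar(x-q_j)^{-1}y^{n-1}$ at $q_j$, and $y^n$ elsewhere.

On $\cM$ we have $h^0(\cW)=0$, so $h^1(\cW)=1$. Sections $G$ of $\cW$ satisfy $\Res G_{[n-1]}dx=0$ at every point; at $a\in S$ this is because $G_{[n-1]}=\sum_j\kappa_j(G)\in\fm$. The sum of the residues of $G_{[n-1]}dx$ thus defines a non-zero linear form on $H^1(\cW)$, hence an isomorphism with $\C$. On our local models this sum is $-\sum_a(\sum_i\theta_{a,i}+\hbar d_a)-\hbar g$, which vanishes by (iii). So $\cL$ exists and is unique.

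Pole orders are bounded, so the problem is a finite linear system. Its coefficients are holomorphic in $(t,q,p)$ and rational in $(q,p)$, and $\cM$ is the locus where its linear part is injective. This gives the openness of $\cM$ and the regularity of $\cL$.

\emph{Part 2.} By \eqref{Dual}, the Gram matrix of \eqref{Pairing} in the bases $(y^b)$ has determinant $\pm1$. The pairing is thus perfect at ordinary points.

At $q_j$, the lattice $\cE_{q_j}$ is spanned by the rows of $\Psi^{-1}$ and has index $+1$. For $G\in\Lambda_{q_j,p_j}$ and $\cA\in\cE_{q_j}$ we have $G(\cA\psi_i)\in\mathcal I$, so the residue vanishes by \eqref{DualExp}. Applying this to all multiples $f\cA$ shows that $\langle G,\cA\rangle$ is holomorphic. The two indices are opposite, so the lattices are dual.

At $a\in S$, use the coordinates $\cA\psi_i/\psi_i$ and $\psi_iG^*\psi_i^*$ in $\mathbb B$. The pairing becomes the trace form, for which $\{O(1)\}$ and $\fm\,dx$ are dual lattices. Proposition \ref{PropPole} concludes this case.

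Thus $\cE\simeq\cW^\vee\otimes\Omega^1$. Serre duality gives $h^1(\cE)=h^0(\cW)$ and $\chi(\cE)=1$. The stated equivalences follow from the splitting of $\cE$ into line bundles. \qed

\section{Proof of Proposition \ref{PropAux}}\label{AppAux}

The conditions \eqref{Aux} form a Mittag-Leffler problem for $\cE$. Since $H^1(\cE)=0$ and $H^0(\cE)=\C$, it has a solution $\cA$, unique up to a constant.

Let $\cD$ be any lift of $\alpha$. Near a point outside $S$, choose solutions $\psi_i$ that depend holomorphically on the parameters. At a point of $S$, use the formal solutions. Then $\cD\psi_i$ is holomorphic outside $S$, and at $a\in S$
\begin{equation}\label{Dpsi}
\hbar\cD\psi_i=(\dot\Theta_i+o(1))\psi_i-\dot a\,y\psi_i.
\end{equation}

We now choose the lift. Near $q_j$, the functions $\psi_i+\epsilon\hbar^{-1}\cA\psi_i$ are holomorphic, and their Wronskian has a simple zero for small $\epsilon$. They define an apparent singularity and a momentum. Let $\cD q_j$ and $\cD p_j$ be the $\epsilon$-derivatives of these at $\epsilon=0$.

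Let $\Gamma$ be the remainder of $\hbar\cD\cL+\cL\cA$ on right division by $\cL$. It is rational of order $<n$. Locally $\Gamma\psi_i=\cL f_i$, where $f_i=\cA\psi_i-\hbar\cD\psi_i$. Hence $\Gamma=\partial_\epsilon\cL^\epsilon|_{\epsilon=0}$, where $\cL^\epsilon$ is the monic operator annihilating the $\psi_i-\epsilon f_i$. There are three cases.
\begin{itemize}
\item At an ordinary point, $\cL^\epsilon$ is regular, and so is $\Gamma$.
\item At $a\in S$, we have $f_i=O(1)\psi_i$ by \eqref{Aux} and \eqref{Dpsi}. So $\cL^\epsilon$ has type $\Theta$, and $\Gamma\in\Lambda_a$.
\item At $q_j$, the first variation of the singularity and its momentum is linear in the variation of the $\psi_i$. It vanishes along $f_i$ by the choice of $\cD$. Differentiating \eqref{Apparent} gives $\Gamma\in\Lambda_{q_j,p_j}$.
\end{itemize}
Therefore $\Gamma\in H^0(\cW)=0$, which is \eqref{Compat}.

Conversely, if $(\cD,\cA)$ satisfies \eqref{Compat}, then $\cA\psi_i-\hbar\cD\psi_i$ is a solution of $\cL$. Outside $S$ it is holomorphic. At $a\in S$ it lies in $\K E_i$, so by (ii) it is a constant multiple of $\psi_i$. Together with \eqref{Dpsi}, this gives \eqref{Aux}. \qed

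\section{Proof of Lemma \ref{LemRes}}\label{AppRes}

\subsection{Residue at an apparent singularity}

For two tangent vectors $\delta,\delta'$ to $\cM$, set
\[
\Omega(\delta,\delta')=\Res_q\sum_i\psi_i^*\,(\delta\cL)(\delta'\psi_i)\,dx.
\]
Since $\delta L=\hbar\Psi\,\partial_x(\Psi^{-1}\delta\Psi)\,\Psi^{-1}$, we have
\[
\Omega(\delta,\delta')=-\hbar\Res_q\Tr\big(\partial_x(\Psi^{-1}\delta\Psi)\,\Psi^{-1}\delta'\Psi\big)dx.
\]
Integration by parts shows that $\Omega$ is antisymmetric.

Suppose first that $\delta q=0$. For a fixed germ $f\in\cO_q$, differentiate the identity $(y-p)(u\cL f)|_q=0$. By \eqref{Jet} we get $(y-p)(u\,\delta\cL f)|_q=-\hbar\,\delta p\,(Rf)|_q$. Then \eqref{DualExp} gives
\[
\Res_q\psi_i^*\,\delta\cL f\,dx=-\beta_i\,\delta p\,(Rf)|_q.
\]
Take $f=\delta'\psi_i$ and sum over $i$. By \eqref{ResInv},
\[
\Omega(\delta,\delta')=-\delta p\,\Res_q\Tr(\Psi^{-1}\delta'\Psi)\,dx=-\delta p\,\Res_q\frac{\delta'W}W\,dx=\delta p\,\delta'q.
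\]
The two-form $\Omega-dp\wedge dq$ thus vanishes as soon as one argument lies in the hyperplane $\ker dq$. It is therefore zero.

Finally, $\cA\psi_i-\hbar\cD\psi_i$ is a constant linear combination of the $\psi_k$. Such terms do not contribute to the residue, because $\delta\cL\,\psi_k=-\cL\,\delta\psi_k\in\mathcal I$. Hence $\Res_q\langle\delta\cL,\cA\rangle=\hbar\,\Omega(\delta,\cD)$, which proves part 1.

\subsection{Residue at a pole}

Let $G\in\Lambda_a$. The term $O(1)\psi_i$ in \eqref{Aux} does not contribute, by the duality in Proposition \ref{PropLax}. By \eqref{Dual} and $\sum_i\psi_i^*y^n\psi_i=-\ell_1$, the term $-\dot a\,y\psi_i$ contributes $-\dot a\Res_a(G_{[n-2]}-\ell_1G_{[n-1]})dx$. Since $G=\sum_j\kappa_j(G)\Pi_j$ with $\kappa_j(G)\in\fm$, it remains to prove that
\begin{equation}\label{Key}
\sum_i\psi_i^*\,\Pi_j(\dot\Theta_i\psi_i)=\dot\Theta_j+O(1).
\end{equation}

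Write $\psi_i=E_i(1+h_i)$. Vary the irregular times along a curve tangent to $\alpha$, keeping $z$ and the series $h_i$ fixed, and denote this derivative by a dot. Then $\hbar\dot\psi_i=\dot\Theta_i\psi_i$. The operator $\dot\Pi_j$ has order at most $n-2$, so $\sum_i\psi_i^*\dot\Pi_j\psi_i=0$. By \eqref{U}, the left side of \eqref{Key} is therefore the $j$-th entry of $\hbar\dot UU^{-1}\one$.

The orders of the $\Delta_{ij}$ are constant along the curve. By \eqref{Est}, this implies
\[
\dot\Phi=o(1),\qquad\dot\rho_i/\rho_i=O(1),\qquad\dot\Theta_i-\dot\Theta_j=O(\Delta_{ij}).
\]
With $\dot\Theta=\diag(\dot\Theta_i)$, equation \eqref{U} gives
\[
\hbar\dot UU^{-1}=\dot\Theta+[\Phi,\dot\Theta]\Phi^{-1}+O(1).
\]
The commutator has zero diagonal. Its other entries are $(\dot\Theta_i-\dot\Theta_j)T_{ji}h_i$, which are $o(1)$ by \eqref{Est}. This proves \eqref{Key} and part 2. \qed

\section{Proofs of Lemma \ref{LemNewton} and Theorem \ref{ThmGeneric}}\label{AppGeneric}

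\emph{The lattices.} For a generic type, \eqref{Est} gives
\begin{equation}\label{Rho}
-\ord\rho_i=\sum_{j\neq i}\max(\sigma(i),\sigma(j))\geq\Sigma_{a,n-1-b}+b\,\sigma(i)\qquad(0\leq b<n).
\end{equation}
Also $\ord(y^bE_i/E_i)\geq-b\,\sigma(i)$. The bounds of the lemma therefore imply $G\in\Lambda_a$.

For the converse, expand the factorization of $\Pi_j$ from Appendix \ref{AppPole}. A derivative lowers the order by at most $\ord\varpi$, which is at most every $\sigma(i)$. Hence
\begin{equation}\label{PiBound}
\ord(\Pi_j)_{[b]}\geq-\Sigma_{a,n-1-b}.
\end{equation}
The bounds of the lemma now follow from $G=\sum_j\kappa_j(G)\Pi_j$.

In particular, regular operators belong to $\Lambda_a$ for finite $a$. The lattice $\Lambda_\infty$ contains $O(x^{-1})y^b$ for $b\leq n-2$, as well as $O(x^{-2})y^{n-1}$. The sheaf that defines $\mathcal H$ splits according to $b$. The summand for $b=n-1$ is $\cO(-2)$, and the other summands have degree at least $-1$. So $h^1=1$. Its Euler characteristic is $g-1$ by Appendix \ref{AppLax}, whence $\dim\mathcal H=g$. This proves the lemma.

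\emph{The Lax operator.} In \eqref{Dress}, $R^G$ and $G\{X,Y\}$ are the quotient and remainder in the division
\[
G(X,y)\one=(y-Y)R^G(y)+G\{X,Y\}.
\]
For any polynomials $R_j$, consider the operator $G-\hbar\sum_j(x-q_j)^{-1}R_j$. By \eqref{CM}, the conditions \eqref{Apparent} at all the $q_j$ read $G(X,y)\one=(y-Y)R(y)$. They hold if and only if $R=R^G$ and $G\{X,Y\}=0$. More generally, for $G$ of order $<n$,
\begin{equation}\label{Defect}
\widehat G-G\{X,Y\}_j\in\Lambda_{q_j,p_j}.
\end{equation}
For such $G$ the polynomials $R^G_j$ have degree at most $n-2$, so $\widehat G-G$ lies in every $\Lambda_a$. Therefore $H^0(\cW)\simeq\ker V$.

The part of $\det V$ of highest total degree in $p$ is $\det(\gamma_k(q_j)p_j^{b_k})$. It is non-zero because the functions $\gamma_k(x)y^{b_k}$ are linearly independent.

Now let $F$ be given by \eqref{Interp}. Then $F\{X,Y\}=0$, so $\widehat F$ has the prescribed apparent singularities. At a finite pole, $\widehat F-\cL_a$ is a regular operator plus an element of $\mathcal H$. At infinity, $\widehat F-\cL_\infty$ is an operator with coefficients $O(1/x)$ plus an element of $\mathcal H$. Its coefficient of $x^{-1}y^{n-1}$ vanishes, by the residue theorem and (iii). Thus $\widehat F$ is adapted, and $\cL=\widehat F$.

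The $G_k$ have order at most $n-2$, so they do not affect $\ell_1$. Formula \eqref{HamGeneric} then follows from \eqref{Ham}.

\emph{The auxiliary operator.} At $q_j$, the row of coefficients of $\cA_\alpha$ is a holomorphic row times $\Psi^{-1}$. By \eqref{ResInv}, its polar part is $\mu_j(x-q_j)^{-1}R_j$ for some $\mu_j$.

At $a\in S$, take the $\psi_i$ as reference system. An element of $\cE_a$ is then $\sum_ih_i\rho_i^{-1}\Pi_i$ with $h_i=O(1)$. By \eqref{Rho} and \eqref{PiBound}, its coefficients are regular, and they vanish at $a$ for $b\geq1$. Hence the two sides of the first formula in \eqref{AuxGeneric} differ by a constant.

Finally, apply the residue theorem to $\langle\widehat G_k,\cA_\alpha\rangle$. By \eqref{Defect}, the residue at $q_j$ is $V_{jk}\Res_{q_j}\langle1,\cA_\alpha\rangle=V_{jk}\mu_j$. By Lemma \ref{LemRes}, the points of $S$ contribute $-\Xi_\alpha(\widehat G_k)$. \qed

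\section{Proof of Theorem \ref{ThmModels}}\label{AppModels}

Put $N=n+m$, and note that $nm-N=2g-1$. By Appendix \ref{AppPole}, $\cL_\infty$ and the $\Pi_i$ are products of factors $y-\eta_l+O(1/x)$. This holds whether they are built from the $E_i$ or from the $\psi_i$. Dropping a term $O(1/x)$, or commuting $y$ with a function, produces an error whose weight is lower by at least $N$.

Thus $\cL_\infty$ agrees with $\prod_l(y-\eta_l)$ in all weights $\geq2g$. A monomial $x^cy^b$ with $b<n$ and $c<0$ has weight at most $2g-1$, and $x^{-1}y^{n-1}$ is the only monomial with $b<n$ and weight $2g-1$. The polynomial $F_0$ of the theorem therefore differs from $[\cL_\infty]_+$ by an element of $\mathcal H$.

The same principle gives $\rho=\partial_yF_0(x,\eta)(1+O(x^{-N/n}))$, and so
\[
\kappa(x^cy^b)=\frac{x^c\eta^b}{\partial_yF_0(x,\eta)}\big(1+O(x^{-N/n})\big).
\]
The operator $\cL-F_0+\hbar g\,x^{-1}y^{n-1}$ contains all the dependence of $\cL$ on $(q,p)$, and it has weight at most $2g-2$. For its monomials the main term above is $o(1/x)$. After multiplication by $x^{k/n}$ with $k\leq N$, the error is still $o(1/x)$ and has no residue. Since $-\Res_\infty\sum_if_i\,dx=n[x^{-1}]f$ for a series $f$ with determinations $f_i$, formula \eqref{Ham} becomes \eqref{HamModel}.

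Next, $\cB_\infty=\sum_ix_i^{k/n}\rho_i^{-1}\Pi_i$, with $\rho_i$ and $\Pi_i$ built from the $\psi_i$. It differs from the bracket in \eqref{AuxModel} by terms of weight at most $k-N\leq0$, whose polynomial part is a constant. Finally, for $G=x^cy^b$ with $(c,b)\in J$, the operator $\widehat G-G$ has weight at most $2g-2-N$. It does not contribute to $\Xi$, so $V^t\mu=\nu^{(k)}$. \qed

\section{Proof of Theorem \ref{ThmPoly}}\label{AppPoly}

\emph{Step 1: a larger phase space.} In this appendix $\hbar\in\C$ is a variable. Consider two $g\times g$ matrices $X,Y$, a column $v$ and a row $w$ such that
\[
[X,Y]+vw=\hbar I,\qquad\text{and the vectors }e_{c,b}=Y^bX^cv,\ (c,b)\in J,\text{ form a basis}.
\]
The group $GL_g$ acts freely on these data. The quotient $Z$ is the affine variety obtained by requiring $(e_{c,b})$ to be the standard basis.

The map $[X,Y]+vw$ is the moment map for the form $\Tr(dY\wedge dX)+dw\wedge dv$, and it is a submersion wherever the action is free. Hence $Z$ is smooth of dimension $2g+1$, the function $\hbar$ is a submersion, and its fibres $Z_\hbar$ carry a symplectic form $\omega$.

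For $\hbar\neq0$, the matrices \eqref{CM} with $v=\one$ and $w=\hbar\one^t$ define a map from $\{q_i\neq q_j,\ \det V\neq0\}$ to $Z_\hbar$. It pulls $\omega$ back to $\sum_jdp_j\wedge dq_j$. It is injective modulo permutations, since the $q_j$ are the eigenvalues of $X$ and the $p_j$ are the diagonal entries of $Y$ in an eigenbasis. It thus induces an open embedding, and $Z$ is non-empty.

\emph{Step 2: $Z$ is an affine space.} Give $X,Y,v,w,\hbar$ the weights $n,m,0,N,N$, where $N=n+m$. For $\xi=(c,b)\in J$ put $|\xi|=nc+mb$. The functions $X_{\xi'\xi}$, $Y_{\xi'\xi}$ and $w_\xi$ on $Z$ are homogeneous, of respective weights
\[
|\xi|+n-|\xi'|,\qquad|\xi|+m-|\xi'|,\qquad|\xi|+N.
\]
If $(c,b+1)\in J$, the column $Ye_{c,b}=e_{c,b+1}$ is constant. Otherwise $|\xi|+m>2g-2$, and all its entries have positive weight. Likewise, the entries of $Xe_{c,b}$ have positive weight unless $(c+1,b)\in J$. In that case the commutation relation gives
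\[
Xe_{c,b}=e_{c+1,b}+b\hbar\,e_{c,b-1}-\sum_{l=0}^{b-1}w_{c,b-1-l}\,e_{0,l}.
\]
Thus $\C[Z]$ is generated by homogeneous elements of positive weight.

At the point where they all vanish, $Z$ is smooth and $d\hbar\neq0$. Choose homogeneous $u_1,\dots,u_{2g}$ whose differentials complete $d\hbar$ to a basis of the cotangent space there. By the graded Nakayama lemma, $\hbar$ and the $u_i$ generate $\C[Z]$. They are algebraically independent because $\dim Z=2g+1$. Hence $\C[Z]=\C[\hbar,u_1,\dots,u_{2g}]$.

\emph{Step 3: Darboux coordinates.} The form $\omega=\sum_{i<j}\omega_{ij}\,du_i\wedge du_j$ has weight $N$. Each $\omega_{ij}$ has weight less than $N$, so it does not involve $\hbar$. We now apply Moser's argument \cite{Mos} in graded form.

Let $\omega_0$ be the value of $\omega$ at $u=0$, and put $\omega_s=\omega_0+s(\omega-\omega_0)$. The Pfaffian of $\omega_s$ is homogeneous in $u$ and takes at $u=0$ a non-zero value independent of $s$. It is therefore a non-zero constant.

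Let $\lambda$ be the contraction of $(\omega-\omega_0)/N$ with the weighted Euler field. Then $d\lambda=\omega-\omega_0$, and $\lambda$ vanishes to second order at $0$. The vector field $\chi_s$ defined by $\iota_{\chi_s}\omega_s=-\lambda$ is polynomial, has weight zero, and vanishes to second order at $0$. So $\chi_s(u_i)$ involves only $s$ and variables of weight strictly smaller than that of $u_i$.

Its flow $\phi_s$ is thus obtained by finitely many polynomial integrations. It consists of polynomial automorphisms, and $\phi_1^*\omega=\omega_0$. Linear Darboux coordinates for $\omega_0$, composed with $\phi_1^{-1}$, give the required $(Q,P)$. They do not involve the times, since $Z$ does not.

\emph{Step 4: polynomiality.} By \eqref{Interp}, the $H_{c,b}$ are the coordinates of the vector $-\sum_bY^b(F_0)_{[b]}(X)v$ in the basis $(e_{c,b})$. They are therefore regular functions on $Z$, polynomial in the times.

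The second term of \eqref{HamModel} involves $\hbar\sum_jR_j/(x-q_j)=w(x-X)^{-1}R$. By \eqref{Dress}, its coefficients at $x=\infty$ are polynomials in the times, the $H_{c,b}$ and the regular functions $wX^iY^jX^lv$. Finally, the leading coefficient of $\partial_yF_0(x,\eta)$ is a non-zero constant times $t_{n+m}^{n-1}$. This proves part 3. \qed

\end{document}
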